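\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Sharp Exponents for Non-homotopic Loops with Few Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Remove $n\ge2$ points from the plane and fix a base point. Let $f(n,k)$ be the largest size of a family of pairwise non-homotopic loops in which each loop meets itself, and each other loop, fewer than $k$ times. Bla\v{z}ej, Opler, \v{S}ileikis and Valtr proved that $\ln f(2,k)=O(\sqrt k)$, and Hubard and Parlier that $\ln f(n,k)=O(\sqrt{nk})$. We show that $\ln f(n,k)=(\pi+o(1))\sqrt{(n-1)k}$ whenever $k/n\to\infty$, and that $\ln f(n,k)=k\ln(n/k)+O(k)$ for all $k\le n$. Both estimates also hold when the base point is one of the removed points. In that setting, for $n=2$, the number of classes with fewer than $k$ self-intersections is $e^{(\pi+o(1))\sqrt{2k}}$. The constant $\pi$ comes from an exact product formula that counts multicurves by their crossings.
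\keywords{graph drawing, non-homotopic loops, curve intersections, $q$-binomial coefficients}
\end{abstract}

\section{Introduction}

By the \emph{crossing lemma} \cite{ACNS,Leighton}, a simple graph with many edges has many crossings in every drawing. Pach, Tardos and T\'oth \cite{PTT} extended this to multigraphs with non-homotopic edges. Their work led them to ask how many non-homotopic loops can be drawn with a bounded number of pairwise intersections. We determine the logarithm of this number up to a constant factor for all values of the two parameters, and asymptotically unless the parameters are of the same order.

Fix a set $V_n=\{v_1,\dots,v_n\}$ of $n\ge2$ points in the plane. A \emph{loop} based at $x$ is a continuous map $\ell:[0,1]\to\R^2$ with $\ell(0)=\ell(1)=x$ that avoids $V_n$ on $(0,1)$. As in \cite{PTT}, the loops of a family also avoid $x$ on $(0,1)$. Homotopies fix the endpoints and keep all other points off $V_n$. We speak of \emph{$x$-loops} if $x\notin V_n$, and of \emph{$v$-loops} if the base point is $v:=v_1$. Intersections are counted as pairs of parameters in $(0,1)$ with the same image; for self-intersections, the parameters are distinct and unordered.

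Let $f(n,k)$ be the maximum size of a family of pairwise non-homotopic $x$-loops with fewer than $k$ self-intersections per loop and fewer than $k$ intersections per pair. Define $g(n,k)$ in the same way for $v$-loops. By \cite{CALDAM},
\begin{equation}\label{eq:gfg}
g(n,k)\le f(n,k)\le g(n+1,k).
\end{equation}
For $n=2$, let $h(k)$ be the number of homotopy classes that contain a $v$-loop with fewer than $k$ self-intersections.

Pach, Tardos and T\'oth \cite{PTT} gave the lower bounds $f(n,k)\ge2^{\sqrt{nk}/3}$ for $n\le2k$ and $f(n,k)\ge(n/k)^{k-1}$ for $n\ge2k$. The first upper bounds come from \cite{JMM,PTT}. The main theorem of Bla\v{z}ej, Opler, \v{S}ileikis and Valtr \cite{BOSV} states that $h(k)$, $g(2,k)$ and $f(2,k)$ are all $e^{O(\sqrt k)}$. For general $n$, Gir\~ao, Illingworth, Scott and Wood \cite{GISW} proved $f(n,k)\le6^{13nk}$. Hubard and Parlier \cite{HP} then showed that a surface of Euler characteristic $\chi$ carries $O(|\chi|)\,e^{24\sqrt{(k+1)|\chi|}}$ arcs with all intersection numbers at most $k$, whence $f(n,k)=e^{O(\sqrt{nk})}$. For arcs \emph{without self-intersections} and fixed $k$, Przytycki \cite{Prz} proved a bound $O_k(n^k)$.

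Our first two theorems give the exact constants in all three bounds of \cite{BOSV}, and the second does so for every $n$. Implicit constants are absolute unless stated otherwise.

\begin{theorem}\label{thm:self}
We have $h(k)=e^{(\pi+o(1))\sqrt{2k}}$ as $k\to\infty$. Moreover, $h(k)=O(k^7)\,e^{\pi\sqrt{2k}}$.
\end{theorem}

\begin{theorem}\label{thm:largek}
For all $n\ge2$ and $k\ge1$,
\[
g(n,k)\le f(n,k)=O(k)\,e^{\pi\sqrt{(n-1)k}}.
\]
As $k/n\to\infty$, both $\ln f(n,k)$ and $\ln g(n,k)$ equal $(\pi+o(1))\sqrt{(n-1)k}$, uniformly in $n$.
\end{theorem}

When $k$ is much smaller than $n$, the exponent $\sqrt{nk}$ has the wrong order.

\begin{theorem}\label{thm:smallk}
There is an absolute constant $C$ such that for all $n\ge2$ and $1\le k\le n$,
\[
(n/k)^k\le g(n,k)\le f(n,k)\le(Cn/k)^k.
\]
\end{theorem}

Together with the lower bounds of \cite{PTT}, these results show that $\ln f(n,k)$ has order $\sqrt{nk}$ for $k\ge n$ and order $k\ln(2n/k)$ for $k\le n$. We do not determine the leading constant when $k=\Theta(n)$.

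The work closest to our method is that of Parlier \cite{Parlier}. He encodes closed multicurves on a cubic graph by integer partitions, and bounds the number of those with at most $K$ crossings by $e^{2\pi\sqrt{|\chi|K}}$ times a polynomial in the length. Lalley's theorem on random geodesics gives a lower bound with exponent $\pi\sqrt{2|\chi|K}$ (see Aougab and Souto \cite{AS}, and \cite{Parlier}), and Parlier asks whether the factor $\sqrt2$ between the exponents can be removed. The identity in Section~\ref{sec:count} removes it in our setting, where $|\chi|=n-1$. The construction in Section~\ref{sec:constr} imitates random geodesics, but controls every pair of loops and is uniform in $n$. The three theorems are proved in Sections~\ref{sec:self}--\ref{sec:smallk}.

\section{Setup and Notation}

\subsection{Obstacles, darts and walks}

We regard $S=\R^2\setminus V_n$ as a sphere with $n+1$ \emph{obstacles} removed, one of them at infinity. Take a plane tree with $n$ leaves and all other degrees equal to three. At its $i$th leaf attach a loop-edge that surrounds $v_i$ only. The resulting cubic graph $G$ has one obstacle in each face and is a deformation retract of $S$. It has
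\[
N:=6(n-1)
\]
oriented edges, which we call \emph{darts}.

A \emph{walk} is a nonempty sequence of consecutive darts \emph{without backtracking}. Its length is $|w|$ and its reverse is $\overline w$. A finite walk $w$ is \emph{closed} if $ww$ is a walk, and a closed walk is \emph{primitive} if it is not a proper power. No finite walk equals its reverse, and no closed walk is a rotation of its reverse.

A dart $\alpha$ has two successors $\alpha L$ and $\alpha R$, reached by a left and a right turn. Both $L$ and $R$ are permutations of the darts. A finite walk is determined by its first dart and its \emph{turn word} over $\{L,R\}$. We write $wL$ and $wR$ for the two extensions of $w$ by a dart at the end, and $Lw$ and $Rw$ for those at the beginning; the letter records the new turn. Reversal exchanges left and right, so $\overline{LwR}=L\overline wR$.

Let $c$ be a dart of the loop-edge around $v$, and let $\alpha_0$ be the dart that leaves the vertex of $c$ along the other edge. Homotopy classes of $v$-loops correspond to double cosets of $\langle c\rangle$ in $\pi_1(G)$; compare \cite[Lemma~2]{BOSV}. Hence the nontrivial classes correspond bijectively to the walks $a$ that start with $\alpha_0$ and end with $\overline{\alpha_0}$. For such a walk we put
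\[
\hat a=\cdots\overline c\,\overline c\;a\;c\,c\cdots,
\]
and we call the two added parts the \emph{spirals} of $\hat a$.

\subsection{Subwalks forcing intersections}

Let $\mu$ be a walk $\hat a$ or a finite multiset of closed walks. Let $\mu(w)$ be the number of occurrences of $w$ in $\mu$ plus the number of occurrences of $\overline w$. Here a closed walk is read periodically, with one starting position for each of its darts. Define
\[
\crs(\mu,\nu)=\frac12\sum_w\bigl(\mu(LwR)\,\nu(RwL)+\nu(LwR)\,\mu(RwL)\bigr),
\qquad \crs(\mu)=\frac12\crs(\mu,\mu).
\]
A pair of occurrences counted here is a \emph{crossing} with \emph{common part} $w$. The factor in front of the sum identifies $w$ with $\overline w$.

In the universal cover of $S$, the graph $G$ lifts to a plane cubic tree $\tilde G$. Closed walks and the walks $\hat a$ lift to \emph{lines}, that is, two-way infinite paths. Two lines \emph{cross} if, suitably oriented, they contain $LwR$ and $RwL$ for the same path $w$. Thus $\crs$ counts crossing pairs of lifts up to deck transformations. The following facts are standard; see \cite{CL}.

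\begin{lemma}\label{lem:standard}
\textup{(i)} If the lines corresponding to two lifts of closed curves cross, then these lifts meet.

\textup{(ii)} A $v$-loop with walk $a$ has at least $\crs(\hat a)$ self-intersections, and two $v$-loops with walks $a,b$ have at least $\crs(\hat a,\hat b)$ intersections. In a complete hyperbolic metric of finite area on $S$, the geodesic representatives attain the first bound, and also the second if $b\ne a,\overline a$.
\end{lemma}

Indeed, the ends of $\tilde G$ map monotonically to the circle at infinity, and only the two ends of a face boundary get identified. Face boundaries cross nothing, and the spirals use only one of the two ends at each face. So the lines in question cross exactly when their endpoints are four distinct points that alternate on the circle.

\section{Counting closed walks}\label{sec:count}

A \emph{multicurve} is a finite multiset of primitive closed walks, each taken up to rotation and reversal. A \emph{table of depth $d$} assigns a nonnegative integer $t(w)$ to each walk of length at most $d$, so that $t(w)=t(\overline w)$, and $t(w)=t(wL)+t(wR)$ whenever $|w|<d$. Every multicurve $\mu$ has a table $w\mapsto\mu(w)$ of each depth.

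For $0<q<1$ write $(q)_j=\prod_{i=1}^j(1-q^i)$. Given a table, let $\Pi_j$ be the product of $(q)_{t(w)}$ over all unordered pairs $\{w,\overline w\}$ with $|w|=j$.

\begin{proposition}\label{prop:identity}
For every table $t$ of depth $2$,
\[
\sum_\mu q^{\crs(\mu)}=\frac{\Pi_1}{\Pi_2},
\]
where the sum is over all multicurves with table $t$.
\end{proposition}

\begin{proof}
Consider a table of depth $d+1\ge2$. To extend it to depth $d+2$, we choose, independently for each pair $\{w,\overline w\}$ of length $d$, a $2\times2$ matrix of nonnegative integers $t(XwY)$, where $X,Y\in\{L,R\}$. Its row sums must be $t(Lw),t(Rw)$ and its column sums $t(wL),t(wR)$. The $q$-Vandermonde identity \cite[Chapter~3]{Andrews} evaluates a sum over these matrices:
\[
\sum\frac{q^{\,t(LwR)\,t(RwL)}}{\prod_{X,Y}(q)_{t(XwY)}}
=\frac{(q)_{t(w)}}{(q)_{t(Lw)}(q)_{t(Rw)}(q)_{t(wL)}(q)_{t(wR)}}.
\]
Multiply over all pairs $\{w,\overline w\}$ of length $d$, and let $\kappa_d$ be the sum of $t(LwR)t(RwL)$ over these pairs. Each pair of length $d+1$ appears twice on the right, once for each end. Summing over all extensions of the table, we therefore get
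\[
\sum q^{\kappa_d}\,\frac{\Pi_{d+1}}{\Pi_{d+2}}=\frac{\Pi_d}{\Pi_{d+1}}.
\]
By induction, summing over all extensions of the given table of depth $2$ to depth $d+2$,
\begin{equation}\label{eq:telescope}
\sum q^{\kappa_1+\dots+\kappa_d}\,\frac{\Pi_{d+1}}{\Pi_{d+2}}=\frac{\Pi_1}{\Pi_2}.
\end{equation}

Let $M=\sum_\alpha t(\alpha)$, take $d>M$, and fix an extension $t$ in \eqref{eq:telescope}. Call $w$ \emph{positive} if $t(w)>0$. The number of positive walks of length $j$ is nondecreasing in $j$ and at most $M$. Hence it is the same for $j$ and $j+1$, for some $j\le d$. Each positive walk of length $j$ then has exactly one positive extension at either end, and this extension has the same value.

Consequently, extending at the end and deleting the first dart permutes the positive walks of length $j$ and preserves their values. The cycles of this permutation spell primitive closed walks, and reversal matches the cycles in pairs. Take each pair with its value as multiplicity. The resulting multicurve $\mu$ has table $t$, since the values on longer walks are forced. No other multicurve has this table, since its members would have to follow the same cycles. Finally, $\Pi_{d+1}=\Pi_{d+2}$, and no crossing of $\mu$ has a common part of length $j$ or more. So the term of $t$ in \eqref{eq:telescope} is $q^{\crs(\mu)}$. \qed
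\end{proof}

\begin{corollary}\label{cor:count}
At most $2(\Lambda+1)^{N+1}e^{\pi\sqrt{2(n-1)K}}$ closed walks $w$ satisfy $|w|\le\Lambda$ and $\crs(w)\le K$.
\end{corollary}

\begin{proof}
Regard a $j$th power as $j$ copies of its primitive root; this does not change $\crs$. Each multicurve arises from at most $2\Lambda$ of our walks, and at most $(\Lambda+1)^N$ tables of depth $2$ occur. For each table,
\[
\Bigl(\frac{\Pi_1}{\Pi_2}\Bigr)^2=\prod_\alpha\frac{(q)_{t(\alpha)}}{(q)_{t(\alpha L)}(q)_{t(\alpha R)}}\le(q)_\infty^{-N},
\]
where $\alpha L$ and $\alpha R$ stand for walks of length two. For $q=e^{-s}$ we have
\[
-\ln(q)_\infty=\sum_{j\ge1}\frac1{j(e^{js}-1)}\le\frac{\pi^2}{6s}.
\]
By Proposition~\ref{prop:identity}, at most $\exp\bigl(sK+\pi^2(n-1)/(2s)\bigr)$ multicurves with this table have $\crs\le K$. It remains to optimize over $s>0$. \qed
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:identity} works for any cubic plane graph. For the theta graph, a table of depth $2$ has three free parameters $i,j,l$, and $\Pi_1/\Pi_2=(q)_{i+j}(q)_{j+l}(q)_{l+i}/((q)_i(q)_j(q)_l)^2$. Adding a face boundary raises one parameter by one and creates no crossing. Letting $i,j,l\to\infty$, we see that multicurves without peripheral components on the thrice-punctured sphere, counted by crossings, have generating function $(q)_\infty^{-3}=1+3q+9q^2+22q^3+\cdots$.
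\end{remark}

\section{Loops from continued fractions}\label{sec:constr}

The following proposition gives the lower bounds in Theorems~\ref{thm:self} and~\ref{thm:largek}.

\begin{proposition}\label{prop:lower}
For every $\delta>0$ there is $C_\delta$ with the following property. If $n\ge2$ and $k\ge C_\delta n$, then there are at least $e^{(1-\delta)\pi\sqrt{(n-1)k}}$ non-homotopic $v$-loops with fewer than $k/2$ self-intersections per loop and fewer than $k$ intersections per pair.
\end{proposition}

\subsection{A random turn word}

Let $(\xi,\eta)\in(0,1)^2$ have density $1/((1+\xi\eta)^2\ln2)$, and write $\xi=[0;A_0,A_{-1},\dots]$ and $\eta=[0;A_1,A_2,\dots]$ as continued fractions. We use three classical facts \cite{IK}. The sequence $(A_i)$ is stationary. It satisfies $\Pr(A_1\ge j)\le2/j$. Finally, if $p(a_1,\dots,a_r)$ is the probability that $A_i=a_i$ for $1\le i\le r$, then
\begin{equation}\label{eq:levy}
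-\frac1r\ln p(A_1,\dots,A_r)\longrightarrow\frac{\pi^2}{6\ln2}\qquad\text{almost surely.}
\end{equation}
The sequence is also reversible, because the density is symmetric.

Consider the random word $\omega=\cdots R^{A_0}L^{A_1}R^{A_2}L^{A_3}\cdots$. For a word $u$ over $\{L,R\}$ with run lengths $u_1,\dots,u_j$, where $j\ge2$, put
\[
\phi(u)=\Pr(A_1\ge u_1,\ A_2=u_2,\ \dots,\ A_{j-1}=u_{j-1},\ A_j\ge u_j).
\]
This is the expected number of occurrences of $u$ in $\omega$ that end within $L^{A_1}R^{A_2}$. It does not change if we reverse $u$ or exchange its two letters.

\begin{lemma}\label{lem:integral}
Summing over all words $u$, including the empty one, we have
\[
\sum_u\phi(LuR)\,\phi(RuL)=\frac{\pi^2}{6\ln^22}.
\]
\end{lemma}

\begin{proof}
Label the $(i+1)$th letter of a run $L^{A_j}$ by $i+[0;A_{j-1},A_{j-2},\dots]$. In a run $R^{A_j}$, use the reciprocal of this expression. If a letter has label $z$, then the next label is $z+1>1$ after an $L$, and $z/(z+1)<1$ after an $R$. Both maps are increasing, so a letter preceded by $Lu$ has a larger label than a letter preceded by $Ru$.

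The expected density of labels in the run $L^{A_1}$ at $z=i+\xi$ is
\[
\int_0^{1/(i+1)}\frac{d\eta}{(1+\xi\eta)^2\ln2}=\frac1{(1+z)\ln2}.
\]
Substituting $1/z$ for $z$ gives the density $1/(z(1+z)\ln2)$ for the run $R^{A_2}$. Take this run from one copy of $\omega$, and $L^{A_1}$ from an independent copy. Our sum is the expected number of pairs of letters, one from each run, in which the $R$ has the larger label. Hence it equals
\[
\frac1{\ln^22}\int_0^\infty\frac{\ln(1+z)}{z(1+z)}\,dz=\frac1{\ln^22}\int_0^\infty\frac{s\,ds}{e^s-1}=\frac{\pi^2}{6\ln^22},
\]
as claimed. \qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $r$ be a large integer and let $T$ be an integer that is sufficiently large in terms of $r$. Below, $o(1)$ refers to $r\to\infty$ and is uniform in $n$ and in such $T$. Put
\[
k_0=4(n-1)(\pi Tr/\ln2)^2.
\]
A \emph{block} is a word $B=L^{a_1}R^{a_2}\cdots R^{a_{2r}}$ with $1\le a_i\le r^2$, and $p(B)=p(a_1,\dots,a_{2r})$. The total probability $p^*$ of the blocks is at least $1-4/r$. The tail bound on $A_1$ and \eqref{eq:levy} give
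\begin{equation}\label{eq:blocks}
\sum_Bp(B)|B|=O(r\ln r),\qquad
\sum_Bp(B)\ln\frac{p^*}{p(B)}\ge(1-o(1))\frac{\pi^2r}{3\ln2}.
\end{equation}

\paragraph{The family.}
Each block acts as a permutation of the darts. Form a digraph on the darts with $\lfloor Tp(B)\rfloor$ arcs labelled $B$ from $\alpha$ to $\alpha B$, for every $\alpha$ and $B$. All indegrees and outdegrees equal $T'=\sum_B\lfloor Tp(B)\rfloor$.

The digraph is connected. Indeed, $(LR)^r$, $L(LR)^r$ and $(LR)^rR$ are blocks, so the group generated by the blocks contains $L$ and $R$. This group is transitive, since $R^{-1}L$ rotates the three darts leaving each vertex and $G$ is connected.

By the BEST theorem \cite[Section~5.6]{Stanley}, a connected Eulerian digraph has at least $\prod_u(\deg^+(u)-1)!$ Euler tours. Start the tours at $\alpha_0$ and forget the distinction between parallel arcs with the same label. By Stirling's formula and \eqref{eq:blocks}, the number of distinct label sequences is at least
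\begin{equation}\label{eq:many}
\left(\frac{(T'-1)!}{\prod_B\lfloor Tp(B)\rfloor!}\right)^{N}\ge e^{(1-o(1))\pi\sqrt{(n-1)k_0}}.
\end{equation}
Since every block has $2r$ runs, these sequences spell distinct turn words. They thus give distinct walks that start and end with $\alpha_0$. Continue all of them by one fixed shortest walk from $\alpha_0$ to $\overline{\alpha_0}$. We obtain walks $a$ of pairwise non-homotopic $v$-loops.

\paragraph{The crossings.}
Every prefix of a block also permutes the darts, and each block is started equally often from every dart. This has two consequences. First, $a$ uses each dart $O(Tr\ln r)$ times, by \eqref{eq:blocks}. Second, a walk with a nonconstant turn word $u$ occurs at most $Tr\phi(u)$ times with all its turns inside a single block, and the same holds for its reverse. By Lemma~\ref{lem:integral}, pairs of such occurrences contribute at most
\[
N(2Tr)^2\,\frac{\pi^2}{6\ln^22}=k_0
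\]
to $\crs(\hat a,\hat b)$, for any two of our walks, equal or not.

Call a position of $\hat a$ \emph{special} if a block starts or ends there, if it belongs to the added shortest walk, or if it is the dart of a spiral next to $a$. There are $O(NT)$ special positions. The common part of every remaining crossing contains a special position of one of the two walks. If the common part meets a spiral, then it contains the special position of that spiral, because all turns inside a spiral are equal. That position is aligned with a position outside the spirals of the other walk, because two aligned spirals never separate.

So each remaining crossing aligns a special position of one walk with a position outside the spirals of the other, on the same edge of $G$. The two positions determine the crossing. Hence there are $O(NT\cdot Tr\ln r)=o(k_0)$ remaining crossings, and
\[
\crs(\hat a,\hat b)\le(1+o(1))k_0,\qquad \crs(\hat a)\le(1+o(1))k_0/2.
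\]

Discard at most half of the walks so that no two are reverses of each other, take geodesic representatives, and apply Lemma~\ref{lem:standard}(ii). We may assume $\delta<1$. Fix $r$ so that all the terms $o(1)$ are below $\delta/4$, and take the largest $T$ with $(1+\delta/4)k_0<k$. If $k/n$ is large enough, then $T$ is as large as required and $k_0\ge(1-\delta/2)k$. Now \eqref{eq:many} gives the proposition. \qed

\section{Proof of Theorem~\ref{thm:self}}\label{sec:self}

The lower bound is Proposition~\ref{prop:lower} with $n=2$ and with $2k$ in place of $k$.

For the upper bound, take a nontrivial class counted by $h(k)$, with walk $a$. Its geodesic representative has fewer than $k$ self-intersections. Cut off its two ends at a small horocycle around $v$, and join the cut points along the horocycle. This creates no self-intersection and gives a closed curve freely homotopic to $ac^j$. The two arcs of the horocycle give consecutive values of $j$, so we can choose $j\ne0$. Then $ac^j$ is a closed walk with $\crs(ac^j)<k$, and it determines $a$.

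The closed curve forms a plane graph with at most $2k$ edges, each traversed once. Hence, for $i=1,2$, some simple arc joins $v_i$ to infinity and crosses the curve at most $2k$ times. On a sphere with three obstacles, a simple arc between two given distinct obstacles is unique up to isotopy. Our arc is therefore isotopic to the arc dual to the loop-edge around $v_i$. It follows that $ac^j$ uses each of the two loop-edges at most $2k$ times. The third edge of $G$ is never used twice in a row, so $|ac^j|\le8k$. Corollary~\ref{cor:count} gives
\[
h(k)\le1+2(8k+1)^7e^{\pi\sqrt{2k}},
\]
which proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:largek}}\label{sec:largek}

By \eqref{eq:gfg} and Proposition~\ref{prop:lower}, only the upper bound on $f(n,k)$ remains. We apply Corollary~\ref{cor:count} to long products of loops.

From an extremal family of $x$-loops, discard the trivial class and one class from each pair of mutually inverse ones. This leaves a family $F$ of $m\ge(f(n,k)-1)/2$ loops. We may assume that $m>18k$.

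\subsection{Products of loops}

\begin{lemma}\label{lem:products}
Let $\mu$ be a multiset of closed walks, each freely homotopic to a product of loops of $F$ and their reverses. Suppose that the loop $\ell$ is used $r_\ell$ times in total, and let $r=\sum_\ell r_\ell$. Then
\[
\crs(\mu)\le\frac k2\Bigl(r^2+\sum_\ell r_\ell^2\Bigr)\le kr^2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:standard}(i), it suffices to count pairs of lifts of the products that meet, up to deck transformations. At most $\binom r2$ pairs share a lift of $x$. Any other such pair meets above an intersection or a self-intersection in $F$. An intersection of $\ell$ and $\ell'$ accounts for at most $r_\ell r_{\ell'}$ pairs, and a self-intersection of $\ell$ for at most $r_\ell^2$. The total is at most $\binom r2+\frac{k-1}2(r^2+\sum_\ell r_\ell^2)$. \qed
\end{proof}

Next we avoid cancellation. The group $\pi_1(S,x)$ acts on $\tilde G$. Choose a vertex $y$ of $\tilde G$ that minimizes $\sum_{\ell\in F}\operatorname{dist}(y,\ell y)$, and let $w_\ell$ be the projection to $G$ of the path from $y$ to $\ell y$. The $2m$ walks $w_\ell,\overline{w_\ell}$ are distinct, and they all start and end at the same vertex. A product of loops is freely homotopic to the corresponding product of these walks.

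Call the first darts of $w_\ell$ and $\overline{w_\ell}$ the \emph{ends} of $\ell$. Moving $y$ along a dart $\alpha$ changes $|w_\ell|$ by $-2$, $0$ or $2$ according as two, one or none of the ends equal $\alpha$. By minimality, the loops with no end $\alpha$ are at least as numerous as those with both ends $\alpha$.

Some unordered pair of ends $\{\alpha,\beta\}$ is shared by at least $m/6$ loops. Let $\cA$ contain one walk for each of these loops, oriented to start with $\alpha$. If $\alpha\ne\beta$, put $\cA'=\cA$. If $\alpha=\beta$, let $\cA'$ consist of the walks $w_\ell$ with no end $\alpha$. In both cases $|\cA|,|\cA'|\ge m/6$. Moreover, every product of an even number of factors taken alternately from $\cA$ and $\cA'$ is a closed walk.

\subsection{Few factorizations}

\begin{lemma}\label{lem:chain}
Every walk has $O(k)$ prefixes in $\cA$ and $O(k)$ prefixes in $\cA'$.
\end{lemma}

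\begin{proof}
The argument is the same for both sets. Let $w_1,\dots,w_s\in\cA$, each a proper prefix of the next. At the cost of a factor $3$, we may assume that they all have the same last dart. Put $W=w_s$.

Suppose that the words $Wb$, for $b\in\cA'\setminus\{W\}$, pairwise commute. Then they are distinct powers of one closed walk, and one of them has exponent $j\ge m/6-1$. A closed curve homotopic to a $j$th power has at least $j-1$ self-intersections, as it lifts to a curve of winding number $j$ in an annular cover. But a product of two distinct loops of $F$ has at most $3k-2$. This contradicts $m>18k$.

So there are $b,b'\in\cA'$ for which $X=WbWb'$ and $Y=Wb'Wb$ differ. The word $U=XXY$ has no period $p\le|X|$, since otherwise both copies of $X$ would have the same continuation.

Write $X=w_iz_i$. None of the walks $Uw_i$ is a suffix of another, and none of the walks $z_iU$ is a prefix of another, since either event would give $U$ such a period. We can therefore compare them lexicographically by their turns. Choose $i$ so that $Uw_i$ turns left at its last difference from each other $Uw_l$. Choose $j$ so that $z_jU$, entered from the common last dart of the $w_l$, turns right at its first difference from each other $z_lU$.

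Consider the closed walks $D=XU$ and $D'=w_iz_jU$. For each $l\ne i,j$, aligning the last dart of $w_i$ in $D'$ with the last dart of $w_l$ in $D$ gives a crossing. These crossings are distinct, because each common part extends less than one period of $D'$ in either direction from the aligned dart. Now $D$ is a product of $16$ loops, and $D'$ is homotopic to $w_i\overline{w_j}XU$, a product of $18$. Lemma~\ref{lem:products} gives $s-2\le34^2k$. \qed
\end{proof}

Let $s=O(k)$ be the bound of Lemma~\ref{lem:chain}. Keep $F$ fixed and let $r\to\infty$ through even values. There are at least $(m/6)^r$ alternating sequences of $r$ factors from $\cA$ and $\cA'$. By the law of large numbers, at least half of them use every loop at most $7r/m$ times. Their products have length $O_F(r)$, and by Lemma~\ref{lem:products} they satisfy $\crs\le kr^2(1+7/m)/2$.

Reading a product from the left shows that it has at most $s^r$ factorizations. Put $\lambda=\pi\sqrt{(n-1)k}$. Corollary~\ref{cor:count} gives
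\[
\frac12\Bigl(\frac m{6s}\Bigr)^r\le O_F(r^{N+1})\,e^{r\lambda\sqrt{1+7/m}}.
\]
Taking $r$th roots and passing to the limit, we get $m\le6s\,e^{\lambda+4\lambda/m}$. Thus $m\le\lambda$ or $m\le6s\,e^{\lambda+4}$, and the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:smallk}}\label{sec:smallk}

The lower bound is a variant of constructions in \cite{BN,GISW,Prz}. By a homeomorphism of the sphere, send $v$ to infinity and the other $n$ obstacles to generic points of the plane. The graphs of polynomials of degree less than $k$ are simple $v$-loops, and any two meet fewer than $k$ times. The obstacles define $n$ hyperplanes in general position in the space of these polynomials. Hence $\sum_{j\le k}\binom nj$ different sets occur as the set of obstacles above a graph. The algebraic intersection numbers with arcs between these obstacles determine this set, except that they do not distinguish the empty set from the full one. So $g(n,k)\ge\binom nk\ge(n/k)^k$.

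For the upper bound, consider a family of $m\ge1$ nontrivial $v$-loops as in the definition of $g(n,k)$. We show that
\begin{equation}\label{eq:goal}
m\le\binom{N+k}k e^{O(k)}.
\end{equation}
Applied with $n+1$ in place of $n$, this gives the theorem by \eqref{eq:gfg}, since $\binom{6n+k}k\le(7en/k)^k$ for $k\le n$.

We encode the family by repeatedly passing to branching points, in the spirit of Przytycki's induction \cite{Prz} and of proofs of the Sauer--Shelah lemma. This leads to sequences of at most $k$ darts. We then use planarity to show that the order of the darts is almost determined.

\subsection{Codes}

A \emph{node} is a finite walk that starts with $\alpha_0$, and its \emph{type} is its last dart. The nodes form a binary tree in which $u$ has children $uL$ and $uR$. By fixing a lift of $\alpha_0$, we view this tree as part of $\tilde G$. Each loop of the family gives a descending \emph{ray} $acc\cdots$, also denoted by $a$. From now on, $\hat a$ also denotes the lift that contains this ray. All these lines have the same initial end $\rho$.

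For distinct nodes $u,u'$ of the same type, write $u\prec u'$ if $\cdots\overline c\,\overline c\,u$ ends with $Lw$ and $\cdots\overline c\,\overline c\,u'$ ends with $Rw$, for some $w$. This is a linear order on each type. Let $I(a,b)$ count the pairs $u\prec u'$ such that $a$ turns right at $u$ and $b$ turns left at $u'$. These pairs give distinct crossings, so Lemma~\ref{lem:standard}(ii) yields
\begin{equation}\label{eq:I}
I(a,a)\le k-1,\qquad I(a,b)+I(b,a)\le k-1\quad(a\ne b).
\end{equation}

A \emph{fork} of a finite nonempty antichain $Z$ is a node from which $Z$ can be reached through both children. There are $|Z|-1$ forks. Label a fork $u$ by $(\alpha,j)$, where $\alpha$ is its type and $j$ is the largest number of forks of type $\alpha$ on a descending path that starts at $u$. Forks with the same label form an antichain.

Let $Z_\emptyset$ consist of $m$ distinct nodes of the same depth, one on each ray. Recursively, let $Z_{(\alpha,j)\sigma}$ be the set of forks of $Z_\sigma$ with label $(\alpha,j)$. Call a sequence $\sigma$ of labels a \emph{code} if $Z_\sigma\ne\emptyset$. Every code satisfies $|Z_\sigma|=1+\sum_{\alpha,j}|Z_{(\alpha,j)\sigma}|$, so \emph{there are exactly $m$ codes}, including the empty one.

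Fix a nonempty code $(\alpha_1,j_1)\cdots(\alpha_d,j_d)$. Put $Z^i=Z_{(\alpha_i,j_i)\cdots(\alpha_d,j_d)}$ and $Z^{d+1}=Z_\emptyset$. Choose one node of $Z^1$. For each chosen node of $Z^i$, choose a descendant in $Z^{i+1}$ through each child. We call the resulting subdivided complete binary tree a \emph{skeleton}. Its \emph{random ray} is the ray through a uniformly random leaf.

\begin{lemma}\label{lem:codes}
Let $d_\alpha$ be the number of indices $i$ with $\alpha_i=\alpha$. Then
\[
d\le k,\qquad\sum_\alpha d_\alpha^2\le8k,\qquad\sum_ij_i\le14k.
\]
\end{lemma}

\begin{proof}
Let two rays separate at the top node of the skeleton. At each of the levels $2,\dots,d$ they pass through distinct nodes of the same type. Let the ray at the smaller node turn right and the other turn left. By \eqref{eq:I}, $d-1\le k-1$.

Next, let $a,b$ be independent random rays, and let $p_u$ be the probability that $a$ visits a chosen node $u$ of level at most $d$. The $p_u$ of type $\alpha$ sum to $d_\alpha$, and $\sum_up_u^2<2$. The second bound follows from
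\[
k-1\ge\mathbb E\,I(a,b)\ge\frac14\sum_{u\prec u'}p_up_{u'}\ge\frac18\Bigl(\sum_\alpha d_\alpha^2-2\Bigr).
\]

For the third bound we build three rays, not necessarily distinct, in $d$ stages. At the start of stage $i$, each has reached a node of $Z^i$. From there each has a descending path to $Z^{i+1}$ through $j_i$ forks of $Z^{i+1}$ of type $\alpha_i$. Two of the three paths make the same turn, say left, at $j_i/2$ or more of their $j_i$ forks. Among the forks where these two paths turn left, let $u$ be the smallest under $\prec$. One of the two rays whose path contains $u$ turns right at $u$ instead and descends to $Z^{i+1}$. The other two rays follow their paths. (For right turns, take the largest fork.)

This stage adds at least $j_i/2-1$ to the sum of $I$ over the six ordered pairs of our rays. By \eqref{eq:I}, $\sum_i(j_i/2-1)\le6(k-1)$, and so $\sum_ij_i\le14k$. \qed
\end{proof}

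\subsection{Crossings between skeletons}

A \emph{link} of a skeleton is the path from a chosen node of level $i<d$ to one of its two chosen descendants of level $i+1$. Its \emph{weight} is $\wt(P)=2^{-i}$, the probability that the random ray contains it.

Two paths of $\tilde G$ without a common end vertex, finite or two-way infinite, are said to \emph{cross} if they extend to crossing lines with the same intersection. An edge that touches a path $P'$ but is not on it lies to the left or to the right of $P'$; at an end vertex there is one edge on each side. If $P$ crosses $P'$, then the extension of $P$ leaves $P'$ by two edges on opposite sides.

\begin{lemma}\label{lem:links}
For any two skeletons, possibly equal,
\[
\sum\wt(P)\wt(P')\le32k.
\]
The sum is over all links $P$ of the first, links $P'$ of the second, and deck transformations $\gamma$ such that $P$ crosses $\gamma P'$.
\end{lemma}

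\begin{proof}
Consider one skeleton with random ray $a$. Let $Q$ be a finite path, or a line that does not have $\rho$ as an end. We claim that
\begin{equation}\label{eq:charge}
\sum_{P\text{ crosses }Q}\wt(P)\le4\Pr(\hat a\text{ crosses }Q).
\end{equation}
Let $\beta_0$ be the edge by which the path from $\rho$ reaches $Q$. If a link $P$ crosses $Q$, then its extension leaves $Q$ by an edge $\beta$ on the side opposite to $\beta_0$. Charge $P$ to $\beta$.

The edge $\beta$ descends from $Q$. It either belongs to $P$ or leads to a child of an end node of $P$, so $a$ uses it with probability at least $\wt(P)/2$. The edges $\beta$ and $\beta_0$ touch $Q$ at different vertices. Otherwise their common vertex would be an end of $Q$, hence interior to $P$, and the descending path $P$ would contain all three edges at that vertex. Therefore every line $\hat a$ through $\beta$ crosses $Q$. These events are disjoint for different $\beta$. Since links are edge-disjoint, each $\beta$ is charged at most twice. This proves \eqref{eq:charge}.

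Now let $a,b$ be independent random rays of the two skeletons. Applying \eqref{eq:charge} to each $Q=\gamma P'$ bounds our sum by
\[
4\,\mathbb E\sum_\gamma\ \sum_{P'\text{ crosses }\gamma^{-1}\hat a}\wt(P').
\]
At most two of the lines $\gamma^{-1}\hat a$ have $\rho$ as an end and share an edge with a link. Indeed, such a line must leave one of its two spirals through the fixed lift of $\alpha_0$. Each of these lines shares edges with at most one link per level, so it contributes at most $1$. To the lines without the end $\rho$ we apply \eqref{eq:charge} for the second skeleton. Since $\hat b$ crosses at most $2(k-1)$ translates of $\hat a$, the total is at most $4(2+8(k-1))\le32k$. \qed
\end{proof}

\subsection{Counting the orders}

\begin{lemma}\label{lem:orders}
Fix the multiplicities $(d_\alpha)$, and let $\Sigma$ be the set of sequences $(\alpha_1,\dots,\alpha_d)$ with these multiplicities that occur in codes. Then $|\Sigma|\le e^{O(k)}$.
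\end{lemma}

\begin{proof}
Assume that $d\ge1$ and $\Sigma\ne\emptyset$, and fix a skeleton for each member of $\Sigma$. For a uniformly random member, let $p(\alpha,\beta)$ be the expected number of indices $i$ with $(\alpha_i,\alpha_{i+1})=(\alpha,\beta)$. Give each link $P$ of each skeleton the mass $\wt(P)/|\Sigma|$. The links from type $\alpha$ to type $\beta$ then have total mass $p(\alpha,\beta)$. We claim that for $0<\theta\le1$,
\begin{equation}\label{eq:heavy}
\bigl|\{(\alpha,\beta):p(\alpha,\beta)\ge\theta\}\bigr|=O(k\theta^{-2/3}).
\end{equation}

Let $H$ be the simple graph whose vertices are the heads of the darts with $d_\alpha>0$; there are at most $k$ of them. Join two distinct vertices if they are the heads of a pair counted in \eqref{eq:heavy}. The left side of \eqref{eq:heavy} is at most $18|E(H)|+3k$. For each edge of $H$, fix one such pair. Independently for each edge, choose a link for its pair with probability proportional to mass.

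Thicken the vertices of $G$ to round discs, and its edges to narrow bands attached at equally spaced places. Draw each edge of $H$, in general position, along the projection of its link. It passes through discs along straight chords and ends at the centres of its end discs.

Consider the drawings of two lifted links without a common end vertex. If the links share no edge, their drawings are disjoint. Otherwise, at each end of the common part, their left-to-right order is dictated by the turn of a link that continues there. So the drawings cross an odd number of times only if the links cross as paths. Call two independent edges of $H$ an \emph{odd pair} if they cross an odd number of times. Each link is chosen with probability at most its mass divided by $\theta$. Hence, by Lemma~\ref{lem:links}, the expected number of odd pairs is at most $32k/\theta^2$.

By the Hanani--Tutte theorem \cite{Tutte}, a graph drawn without odd pairs is planar. A drawing of a simple graph with $V$ vertices and $E$ edges thus has at least $E-3V$ odd pairs. If $E\ge4V$, then keeping each vertex with probability $4V/E$ improves this to $E^3/(64V^2)$, as in the usual proof of the crossing lemma. Therefore $|E(H)|=O(k\theta^{-2/3})$, which proves \eqref{eq:heavy}.

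Grouping the values $p(\alpha,\beta)\le1$ dyadically, we deduce that
\[
\sum_{\alpha,\beta}p(\alpha,\beta)\ln\frac1{p(\alpha,\beta)}\le\sum_{j\ge1}O(k2^{2j/3})\,2^{1-j}j=O(k).
\]
Since $\sum_\beta p(\alpha,\beta)\le d_\alpha$, the numbers $\frac1d\prod_{i<d}p(\alpha_i,\alpha_{i+1})/d_{\alpha_i}$ sum to at most $1$ over $\Sigma$. Their geometric mean is thus at most $1/|\Sigma|$. Taking logarithms and using Lemma~\ref{lem:codes}, we obtain
\[
\ln|\Sigma|\le\ln d+\sum_\alpha d_\alpha\ln d_\alpha+\sum_{\alpha,\beta}p(\alpha,\beta)\ln\frac1{p(\alpha,\beta)}=O(k),
\]
as required. \qed
\end{proof}

We can now count the codes. By Lemma~\ref{lem:codes}, there are at most $\binom{N+k}k$ choices of $(d_\alpha)$ and at most $2^{14k}$ choices of $(j_1,\dots,j_d)$. By Lemma~\ref{lem:orders}, there are $e^{O(k)}$ choices for the order of the darts. As there are exactly $m$ codes, this proves \eqref{eq:goal} and Theorem~\ref{thm:smallk}. \qed

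\end{document}
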